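# Autonomous counterexamples to Lagrangian Poincaré recurrence in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract**

Schmitz disproved Lagrangian Poincaré recurrence in closed non-monotone toric four-manifolds. We disprove it, with autonomous Hamiltonians, in all non-monotone rational surfaces and in all Kähler K3 surfaces and four-tori with irrational symplectic class. For the other symplectic classes on these manifolds, we prove that the orbit of a counterexample can have no $C^1$-limit point.

## 1 Introduction

The Lagrangian Poincaré recurrence conjecture (LPR) of Ginzburg and Viterbo, see [8], predicts that Lagrangians return to themselves as if they had positive volume:

> If $L$ is a closed Lagrangian submanifold of a symplectic manifold $(M,\omega)$ and $\varphi$ is a compactly supported Hamiltonian diffeomorphism, then $\varphi^k(L)$ meets $L$ for infinitely many $k\geq 1$.

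Broćić and Shelukhin [4] showed that this fails in every symplectic manifold of dimension at least six. In dimension four, Schmitz [16] used almost toric fibrations to disprove it in many toric manifolds, and later in all closed non-monotone toric ones [17, Theorem B]. We remove the toric hypothesis and make the Hamiltonian autonomous. We also show that non-monotonicity cannot be dropped for examples of this kind.

From now on $\dim M=4$, and Lagrangians in $M$ are closed and connected. A *rotating family* is a smooth family of pairwise disjoint Lagrangian tori $L_t$, $t\in\mathbb R/\mathbb Z$, such that
$$\varphi(L_t)=L_{t+\rho},$$
where $\rho$ is irrational and $\varphi$ is the time-one map of a compactly supported **autonomous** Hamiltonian. The tori $\varphi^n(L_0)$ are then pairwise disjoint, so LPR fails.

Call $M$ *commensurable* if $[\omega]$ and $c_1$ are real multiples of a single integral class. For a rational surface, that is, a symplectic blow-up of $\mathbb CP^2$ or $S^2\times S^2$ in $n\geq0$ balls of any sizes, this means that $M$ is monotone. When $c_1=0$ it means that $[\omega]$ is a multiple of a rational class.

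**Theorem 1.1.** *Let $M$ be a rational surface, a K3 surface with a Kähler form, or $\mathbb R^4/\mathbb Z^4$ with a constant symplectic form. The following are equivalent.*

1. *$M$ is not commensurable.*
2. *$M$ contains a rotating family.*
3. *There is a counterexample $(L,\varphi)$ to LPR in $M$ for which a subsequence of $\varphi^n(L)$ converges in $C^1$ to a smooth Lagrangian submanifold.*

The two halves of the proof hold more generally. A *cycle* consists of $m\geq2$ embedded symplectic spheres $S_i$, $i\in\mathbb Z/m$, whose only intersections are $m$ distinct positive transverse points $\nu_i\in S_{i-1}\cap S_i$. Put $v(S)=(\omega(S),c_1(S))\in\mathbb R^2$.

**Theorem 1.2.** *Let $S_1,\dots,S_m$ be a cycle in any symplectic four-manifold. Suppose that the $v(S_i)$ are not all rational multiples of one vector. Then every neighbourhood of the cycle contains a rotating family, with Hamiltonian supported in that neighbourhood.*

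**Theorem 1.3.** *Let $M$ be closed. Suppose that a sequence of pairwise disjoint, Hamiltonian isotopic Lagrangians converges in $C^1$ to a smooth Lagrangian submanifold. Then for some $h>0$ the group*
$$\Gamma_h=\{\omega(A)-h\,c_1(A): A\in H_2(M;\mathbb Z)\}$$
*is dense in $\mathbb R$. In particular, $M$ is not commensurable.*

The idea of rotating a circle of tori by an irrational amount is Schmitz's. The quantity $\omega-hc_1$ appears in the work of Chekanov and Schlenk on product tori [5]. In the positive direction, recurrence is known for pseudo-rotations of $\mathbb CP^n$ [7] and for certain tori in non-monotone $S^2\times S^2$ [15]. We do not settle LPR itself in the ball or in monotone manifolds; see Remark 4.4.

## 2 The construction

Take a cycle as in Theorem 1.2. Let $S_i$ have area $a_i$ and self-intersection $e_i$, so that $c_1(S_i)=e_i+2$. For small $h>0$ put
$$\ell_i=a_i-(e_i+2)h,\qquad \rho=\frac{\ell_1}{\ell_1+\dots+\ell_m}. \tag{1}$$
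After a cyclic relabelling, $v(S_1)$ is not a rational multiple of $\sum_i v(S_i)$. As a function of $h$, the number $\rho$ is then either an irrational constant or a non-constant fractional linear function. So it is irrational for all but countably many $h$.

For every small $h$ we will construct disjoint tori $L_t$ running once around the cycle, and an autonomous Hamiltonian whose time-one map sends $L_t$ to $L_{t+\rho}$.

**Coordinates near the cycle.** A $C^0$-small isotopy through symplectic spheres makes the intersections $\omega$-orthogonal [9, Lemma 2.3]. The symplectic germ of an orthogonal configuration of spheres is determined by its intersection pattern, areas and self-intersections [19, Proposition 3.5]. We may therefore use the following model, with $\delta>0$ as small as we like.

The sphere $S_i$ has a toric neighbourhood $N_i$ with moment image
$$\{0\leq q_i<\delta,\ \ 0\leq p_i\leq a_i-e_iq_i\}.$$
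Here $\omega=dp_i\wedge d\theta_i+dq_i\wedge d\vartheta_i$, with angles in $\mathbb R/\mathbb Z$, and $S_i=\{q_i=0\}$. The sets $N_{i-1}$ and $N_i$ are glued along the polydisc $P_i=\{p_i,q_i<\delta\}$ centred at $\nu_i$. The coordinates on $P_{i+1}$ extend over $N_i$ by
$$p_{i+1}=q_i,\quad q_{i+1}=a_i-e_iq_i-p_i,\quad \theta_{i+1}=\vartheta_i-e_i\theta_i,\quad \vartheta_{i+1}=-\theta_i. \tag{2}$$
The polydiscs have disjoint closures.

**Turning a corner.** On $\mathbb C^2$ write $z=\sqrt{p/\pi}\,e^{2\pi i\theta}$ and $w=\sqrt{q/\pi}\,e^{2\pi i\vartheta}$. Let
$$R_t(z,w)=(e^{2\pi it}z,\ e^{-2\pi it}w).$$

**Lemma 2.1.** *For all small $h>0$ there is a properly embedded Lagrangian cylinder $Z\subset\mathbb C^2$ such that the $R_t(Z)$, $t\in\mathbb R/\mathbb Z$, are pairwise disjoint, and*
$$Z=\{q=h,\ \theta=g(p)\}\ \text{ where } p\geq\delta/2,\qquad Z=\{p=h,\ \vartheta=\tilde g(q)\}\ \text{ where } q\geq\delta/2,$$
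*for some smooth functions $g,\tilde g$.*

*Proof.* First consider coordinates $(k,y,\zeta)\in\mathbb R\times\mathbb R/\mathbb Z\times\mathbb C$ with the form $dk\wedge dy+\omega_{\mathbb C}$. Let $\gamma_k\colon\mathbb R/\mathbb Z\to\mathbb C$ be a smooth family of embedded circles, each enclosing area $1$. The cylinder $(k,s)\mapsto(k,G(k,s),\gamma_k(s))$ is Lagrangian exactly when
$$\partial_sG=-\omega_{\mathbb C}(\partial_k\gamma,\partial_s\gamma).$$
The right side has zero integral in $s$, because the enclosed area is constant. So a real-valued solution $G$ exists, and it is unique up to adding a function of $k$. We call the resulting cylinder a *lift* of the family. A lift is disjoint from its non-trivial $y$-translates.

The space $\mathbb C^2\setminus\{0\}$ is covered by two symplectic charts of this form:
$$(k,y,\zeta)=(p-q,\ \theta,\ wz/|z|)\ \text{ on }\{z\neq0\},$$
$$(k,y',\zeta')=(p-q,\ -\vartheta,\ zw/|w|)\ \text{ on }\{w\neq0\}.$$
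Their images are $\{\pi|\zeta|^2>-k\}$ and $\{\pi|\zeta'|^2>k\}$. In both, $R_t$ adds $t$ to the middle coordinate. On the overlap,
$$\arg\zeta'=\arg\zeta,\qquad \pi|\zeta'|^2=\pi|\zeta|^2+k,\qquad y'=y-\arg\zeta/2\pi. \tag{3}$$

Choose a closed round disc $D\subset\{\pi|\zeta|^2>1\}$ of area $1$. For $k>-1$ let $\gamma_k$ be a translate of $\partial D$ that equals $\partial D$ for $k\leq1$ and is centred at $0$ for $k\geq2$. A lift of this family lies in the first chart.

For fixed $k\in(-1,0)$, the map $\zeta\mapsto\zeta'$ in (3) is an area-preserving embedding of $D$, and $\arg\zeta$ has a continuous branch on $D$. So over $-1<k<0$ our cylinder is also a lift in the second chart, of a family $\gamma'_k$ enclosing area $1$.

Keep this family and its lift for $k\geq-1/2$. Embedded circles enclosing area $1$ form a connected space, so we can continue the family to all $k<0$ in such a way that it is the centred round circle for $k\leq-2$. Continue the lift with it. It stays in the second chart, since $k<0$.

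The resulting cylinder is disjoint from its images under $R_t$ for $t\neq0$. Outside a compact set it has the stated form with $h=1$. Scaling by $\sqrt h$ finishes the proof. □

**Constructing $L_t$.** In each polydisc $P_i$ let $L_t$ be $R_t(Z)\cap P_i$. By (2), the two ends that point along $S_i$, one from $P_i$ and one from $P_{i+1}$, both have the form
$$\{q_i=h,\ \theta_i=g_i(p_i)+t\}. \tag{4}$$
Here $\vartheta_i$ is arbitrary, and $g_i$ is independent of $t$ and so far defined on two disjoint intervals. Extend $g_i$ smoothly over the gap and define $L_t$ there by (4). Any surface of the form (4) is Lagrangian.

Thus $L_t$ is an embedded Lagrangian which is a circle bundle over a circle. The changes of coordinates (2) and (3) respect the counter-clockwise orientations of the fibre circles, so $L_t$ is a torus. The tori $L_t$ are pairwise disjoint: in the polydiscs by Lemma 2.1, and elsewhere by (4). They resemble the tropical Lagrangian tori studied by Hicks [10].

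**Constructing $\varphi$.** Put $s_1=\rho-1$ and $s_i=\rho$ for $i\neq1$. By (1) we have $\sum_i s_i\ell_i=0$. Hence there are constants $C_i$, $i\in\mathbb Z/m$, with $C_{i+1}=C_i+s_i\ell_i$. Define
$$H_i=s_i(p_i-h)-s_{i-1}(q_i-h)+C_i.$$
By (2), both $H_i$ and $H_{i+1}$ are affine functions of $(p_i,q_i)$ on $N_i$. They agree on the level $q_i=h$, because there
$$H_{i+1}=-s_i(a_i-e_ih-p_i-h)+C_i+s_i\ell_i=s_i(p_i-h)+C_i=H_i. \tag{5}$$

Choose a smooth function $\chi_i(p_i,q_i)$ equal to $0$ on $P_i$ and to $1$ on $P_{i+1}$, and set
$$H=(1-\chi_i)H_i+\chi_iH_{i+1}\quad\text{on }N_i.$$
These formulas agree on the overlaps. Multiply $H$ by a compactly supported cut-off equal to $1$ near the compact set $\bigcup_i\{q_i\leq\delta/2\}$. This set contains all the $L_t$. The flow on it fixes the action coordinates, so it is unaffected by the cut-off. Let $\varphi$ be the time-one map.

In $P_i$, the map $\varphi$ adds $s_i$ to $\theta_i$ and $-s_{i-1}$ to $\vartheta_i$ at the points of $L_t$. Since every $s_j$ is congruent to $\rho$ modulo $1$, it acts there as $R_\rho$.

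On the level $q_i=h$, equation (5) gives $\partial H/\partial p_i=s_i$. So $\varphi$ adds $\rho$ to $\theta_i$. It also changes $\vartheta_i$, but this does not affect (4). Hence $\varphi(L_t)=L_{t+\rho}$, which proves Theorem 1.2. □

The next three lemmas give the implication $1\Rightarrow2$ of Theorem 1.1.

**Lemma 2.2.** *A non-monotone rational surface contains a cycle as in Theorem 1.2.*

*Proof.* The manifold is deformation equivalent to a complex blow-up of $\mathbb CP^2$ at generic points, or to $\mathbb CP^1\times\mathbb CP^1$.

In the first case let $A$ be the line class and $E_j$ the exceptional classes, with areas $\lambda$ and $\varepsilon_j$. Since $M$ is not monotone, $\varepsilon_j\neq\lambda/3$ for some $j$. Take the classes $A-E_j$ and $2A$. Their vectors $(\lambda-\varepsilon_j,2)$ and $(2\lambda,6)$ are linearly independent.

In the second case the factors $A,B$ have areas $a\neq b$. Take the classes $A$ and $A+2B$. Their vectors $(a,2)$ and $(a+2b,6)$ are linearly independent.

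On the complex surface, each of these classes contains exactly one rational curve through $c_1-1$ generic points, and this curve is smooth and regular. So its Gromov–Witten invariant is $1$. For a generic $\omega$-compatible $J$, the class is therefore represented by a simple $J$-sphere, which is embedded by the adjunction formula.

The two spheres have intersection number $2$. By positivity of intersections [12, Appendix E], they meet in two positive transverse points or in one simple tangency. A $C^1$-small perturbation turns a tangency into two such points. □

**Lemma 2.3.** *Let $M$ be a K3 surface whose Kähler class $\kappa=[\omega]$ is not a multiple of a rational class. Then $M$ contains a cycle as in Theorem 1.2.*

*Proof.* The lattice $\Lambda=H^2(M;\mathbb Z)$ is even, of signature $(3,19)$. Write $\kappa=\sum_j t_ju_j$, with the $t_j\in\mathbb R$ linearly independent over $\mathbb Q$ and the $u_j\in\Lambda_{\mathbb Q}$ linearly independent. By hypothesis there are at least two terms.

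Consider pairs $(f,r)$ with $f\neq0$, $f^2=f\cdot r=0$ and $r^2=-2$. We want an integral pair such that

- $(u_1\cdot f)(u_2\cdot r)\neq(u_2\cdot f)(u_1\cdot r)$, and
- $u_1,u_2,f,r$ are linearly independent.

These conditions are Zariski open. Over $\mathbb C$ they hold for a generic isotropic $f$ and a generic $r$ on the quadric $\{r^2=-2\}\subset f^\perp$. By Witt's theorem the complex pairs form one orbit of $SO(\Lambda_{\mathbb C})$. This orbit contains an integral pair, and $SO(\Lambda)$ is Zariski dense in $SO(\Lambda_{\mathbb C})$ by Borel's density theorem [2]. So the desired pair exists, and we may take $f$ primitive.

By the first condition, $\kappa\cdot f$ and $\kappa\cdot r$ are linearly independent over $\mathbb Q$. After changing the sign of $f$ and adding a multiple of $f$ to $r$, we have $0<\kappa\cdot r<\kappa\cdot f$.

By the second condition, every lattice vector in $V=\operatorname{span}_{\mathbb R}(\kappa,f,r)$ has the form $\alpha f+\beta r$ with $\alpha,\beta\in\mathbb Q$. Its square $-2\beta^2$ is an even integer, so $\beta\in\mathbb Z$, and then $\alpha\in\mathbb Z$.

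The space $V^\perp$ has signature $(2,17)$. A generic positive plane $\Pi\subset V^\perp$ satisfies
$$\Pi^\perp\cap\Lambda=V\cap\Lambda=\mathbb Zf+\mathbb Zr.$$

Let $\mathcal D$ be the set of oriented positive planes in $\kappa^\perp$ such that no lattice vector of square $-2$ is orthogonal to both $\kappa$ and the plane. By the Torelli and surjectivity theorems [1, Chapter VIII], $\mathcal D$ parametrizes a smooth family consisting of all marked K3 surfaces on which $\kappa$ is a Kähler class. Our plane $\Pi$ belongs to $\mathcal D$.

The Grassmannian of unoriented positive planes in $\kappa^\perp$ is connected, and the excluded planes form a locally finite union of submanifolds of codimension two. So a path in $\mathcal D$ joins the period of $M$ to $\Pi$, suitably oriented. Choose Kähler forms of class $\kappa$ along this path. By Moser's theorem, we may assume that $M$ has Picard lattice $\mathbb Zf+\mathbb Zr$.

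By Riemann–Roch, $r$ and $f-r$ are effective. An irreducible curve in class $\alpha f+\beta r$ has square at least $-2$ and positive area. So either $\beta=1$ and $\alpha\geq0$, or $\beta\in\{0,-1\}$ and $\alpha\geq1$. In each case its class is a non-negative integral combination of $r$ and $f-r$.

It follows that $r$ and $f-r$ are represented by irreducible curves, which are smooth spheres by adjunction. They have intersection number $2$ and irrational area ratio. A tangency is removed as in Lemma 2.2. □

**Lemma 2.4.** *Let $\omega$ be a constant symplectic form on $\mathbb R^4/\mathbb Z^4$ that is not a multiple of a rational form. Then there is a rotating family.*

*Proof.* There are $u,u',w\in\mathbb Z^4$ with $\omega(u,u')\neq0$ and $\rho=\omega(u,w)/\omega(u,u')$ irrational. Otherwise each covector $\omega(u,\cdot)$ would be a real multiple $t_u$ of a rational one, with $t_u/t_{u'}\in\mathbb Q$ whenever $\omega(u,u')\neq0$. Any two non-zero vectors pair non-trivially with a common third one, so $\omega$ would be a multiple of a rational form.

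Changing $\rho$ by a rational factor, we may assume that $u,u'$ is a lattice basis of the symplectic plane $\Pi$ which they span. The projection of $w$ to $\Pi^\omega$ has the form $w'=w-\alpha u-\rho u'$. The covector $\omega(w',\cdot)$ vanishes on the independent lattice vectors $u,u',w$. It is therefore a multiple of an integral covector $\sigma\colon\mathbb R^4/\mathbb Z^4\to\mathbb R/\mathbb Z$.

Hence some function of $\sigma$ has Hamiltonian vector field $w'$ near $\{\sigma=0\}$. There its time-one map is translation by $-\alpha u-\rho u'$. For a small circle $C$ around $0$ in $\Pi^\omega$, the tori $L_t=\mathbb Ru+C-tu'$ form a rotating family. □

## 3 The obstruction

We will show that Hamiltonian diffeomorphisms between the tori of a convergent sequence preserve a non-zero class in $H_1$, after passing to a subsequence. This confines their fluxes to $\Gamma_h$. The class comes from a variant of the invariant $\Psi$ of Shelukhin, Tonkonog and Vianna [18].

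**The leading discs.** Let $L$ be a Lagrangian torus in a closed four-manifold $M$. Call a tame $J$ *regular* if all simple $J$-spheres and all simple $J$-discs on $L$ are regular, and each sphere with $c_1=1$ meets $L$ in a finite set. A generic $J$ is regular.

For such $J$, the dimension formulas give $c_1\geq1$ for simple spheres and, as $L$ is orientable, Maslov index $\mu\geq2$ for simple discs. Every non-constant disc decomposes into multiple covers of simple pieces [11]. So all non-constant discs have $\mu\geq2$, and those with $\mu=2$ are simple.

For $\beta\in H_2(M,L)$ with $\mu(\beta)=2$, let $n_\beta\in\mathbb F_2$ count the discs in class $\beta$ through a generic point of $L$. Put
$$W_J(z)=\sum_\beta n_\beta\,T^{\omega(\beta)}z^{\partial\beta}.$$
This lies in the ring of series $\sum_j T^{\lambda_j}Q_j(z)$, where the $Q_j$ are Laurent polynomials in $z=(z_1,z_2)$ over $\mathbb F_2$ and $0\leq\lambda_j\to\infty$. Discard the terms of $W_J$ that do not depend on $z$. We call the remaining terms of lowest order in $T$ the *leading part*.

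**Lemma 3.1.** *If $L$ is displaceable, the leading part of $W_J$ is non-zero and independent of the regular $J$.*

*Proof.* We follow Seidel's approach to wall-crossing, as used in [14]. Join regular $J_0,J_1$ by a generic path $J_t$. Simple spheres in this family form spaces of dimension $2c_1-1$, so they have $c_1\geq1$. Every bubble thus uses up index at least two, and Oh's construction of Floer theory [13] applies as in the monotone case.

For a generic Hamiltonian $K$ we get a $\mathbb Z/2$-graded free module on the chords of $L$, with an odd operator $d$. It counts strips, with $T$ recording their energy and with variables $z,z'$ recording their two boundary arcs. We use three standard properties.

(a) $d^2=(W_{J_0}(z)-W_{J_1}(z'))\,\mathrm{id}$.

(b) If $d^2=0$, the homology with $T$ inverted does not depend on $K$.

(c) Let $K$ be a $C^2$-small extension of a Morse function on $L$ with four critical points. After rescaling the generators, $d$ is the local Floer differential $\bar d$ plus terms of positive order in $T$, whose exponents lie in a discrete monoid. The complex of $\bar d$ is $\mathbb Z$-graded with ranks $1,2,1$. It computes the homology of $L$ with coefficients in $\mathbb F_2[z^{\pm1},z'^{\pm1}]$, twisted by $z/z'$.

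The homology in (c) is concentrated in degree $0$. There it is the quotient of the coefficient ring by the ideal $I=(z_1-z_1',z_2-z_2')$.

Let $x$ be the generator of degree $0$ and $y_1,y_2$ those of degree $1$. Let $f_i$ be the coefficient of $x$ in $dy_i$. Since $dx$ is a combination of $y_1$ and $y_2$, property (a) gives
$$W_{J_0}(z)-W_{J_1}(z')\in(f_1,f_2).$$
The order zero parts of $f_1,f_2$ generate $I$, so their Jacobian with respect to $z'$ is invertible along $z'=z$. Newton's iteration then solves $f_1=f_2=0$ by a series $z'=F(z)$ equal to $z$ up to terms of positive order. Thus $W_{J_0}(z)=W_{J_1}(F(z))$, and the two leading parts agree.

Now suppose that $W_J$ does not depend on $z$, and take $J_0=J_1=J$. Then $d^2=0$. Since $\bar d$ has no odd homology, the spectral sequence of the $T$-filtration degenerates. So $x$ extends to a cycle whose class is not killed by any power of $T$. This contradicts (b), because a displacing Hamiltonian has no chords. □

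**Proof of Theorem 1.3.** Let $L_n\to L_\infty$ be the sequence. After discarding finitely many terms, $L_n$ is the graph of a closed one-form $\alpha_n\to0$ in a Weinstein neighbourhood of $L_\infty$. For $n\neq m$ the form $\alpha_n-\alpha_m$ has no zeros. So $L_\infty$ is a torus or a Klein bottle, and the classes $\xi_n=[\alpha_n]$ are pairwise distinct and tend to $0$. We fix signs so that a loop $c$, carried through graphs from class $\xi$ to class $\xi'$, sweeps out area $(\xi'-\xi)(c)$.

Replace each $\alpha_n$ by its harmonic representative for a fixed metric. The $L_n$ remain displaceable and Hamiltonian isotopic to each other. Now $L_n=\iota_n(L_\infty)$ for diffeomorphisms $\iota_n$ of $M$ that tend to the identity in $C^\infty$. We use these to identify the groups $H_1(L_n)$ and $H_2(M,L_n)$ with those of $L_\infty$. Maslov indices are unchanged, and areas become
$$\omega_n(\beta)=\omega(\beta)+\xi_n(\partial\beta).$$
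Choose Hamiltonian diffeomorphisms taking $L_1$ to $L_n$, and let $\Phi_n$ be the induced automorphisms of $H_1(L_\infty;\mathbb Z)$.

*The torus case.* We use Fukaya's trick [6]. Fix $J$ regular for $L_\infty$. For large $n$ the structure $(\iota_n)_*J$ is tame and regular for $L_n$, with the same counts $n_\beta$. Moreover $\omega_n(\beta)\geq\frac12\omega(\beta)$ whenever $n_\beta\neq0$, since $\iota_n^*\omega\geq\frac12\omega$ on $J$-complex lines.

By Lemma 3.1, the leading part for $L_1$ contains a monomial $T^hz^{b_1}$ with $h>0$ and $b_1\neq0$, and the leading part for $L_n$ contains $T^hz^{\Phi_nb_1}$. So there are classes $\beta_n$ with
$$n_{\beta_n}\neq0,\qquad \partial\beta_n=\Phi_nb_1,\qquad \omega_n(\beta_n)=h.$$
Then $\omega(\beta_n)\leq2h$, and Gromov compactness leaves finitely many possibilities for $\beta_n$.

Pass to a subsequence on which $\beta_n=\beta$ and $\det\Phi_n$ are constant, and put $b=\partial\beta\neq0$. Then $\xi_n(b)=h-\omega(\beta)$ is independent of $n$. Each $\Phi_m\Phi_n^{-1}$ lies in $SL(2,\mathbb Z)$ and fixes $b$. Write $b=jb_0$ with $b_0$ primitive, complete $b_0$ to a basis $b_0,c_0$, and put $c=jc_0$. Then
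$$\Phi_m\Phi_n^{-1}c=c+kb$$
for an integer $k$ depending on $m$ and $n$.

Carry a loop in class $c$ from $L_n$ to $L_m$ by the Hamiltonian isotopy, and back to $L_n$ through graphs. Its trace is a class $\tau\in H_2(M,L_n)$ with boundary $kb$. The Hamiltonian part sweeps out no area, so $\tau$ has area $(\xi_n-\xi_m)(c)$. Its Maslov index is $0$, because the Lagrangian tangent planes extend over the trace.

The class $\tau-k\beta$ has zero boundary, so it comes from a class $A\in H_2(M;\mathbb Z)$. This class satisfies $c_1(A)=-k$ and $\omega(A)=(\xi_n-\xi_m)(c)-kh$. Therefore
$$(\xi_n-\xi_m)(c)=\omega(A)-h\,c_1(A)\in\Gamma_h. \tag{6}$$
For $n\neq m$ this number is non-zero, since $\xi_n$ and $\xi_m$ are distinct and agree on $b$. It tends to $0$ as $n,m\to\infty$. So $\Gamma_h$ is dense.

*The Klein bottle case.* The group $H_1(L_\infty)=\mathbb Z\oplus\mathbb Z/2$ has finitely many automorphisms, so we may assume that $\Phi_n$ is constant. Take $c$ of infinite order. Its trace has zero boundary and Maslov index $0$. So (6) holds with $c_1(A)=0$, for every $h$, and again $\Gamma_h$ is dense.

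Finally, if $M$ is commensurable then every $\Gamma_h$ is cyclic, and so is not dense. □

**Proof of Theorem 1.1.** We proved $1\Rightarrow2$ in Section 2. The implication $2\Rightarrow3$ follows from compactness of $\mathbb R/\mathbb Z$. Given statement 3, we have $\varphi^k(L)\cap L=\emptyset$ for all large $k$. A sufficiently sparse part of the convergent subsequence is then pairwise disjoint, and Theorem 1.3 gives statement 1. □

## 4 Discussion

*Remark 4.1.* Let $M$ be closed, toric and non-monotone. Its boundary spheres generate $H_2(M)$, so they satisfy the hypothesis of Theorem 1.2. The toric coordinates already obey (2), and the cut-off can be chosen invariant. Thus LPR fails for a Hamiltonian that is a function of the moment map.

For the blow-up of $S^2\times S^2$ in [16], taking $S_1$ to be the exceptional sphere gives $\rho=\frac{c-h}{2(a+b)-c-7h}$, the rotation number found there. The maps in [16, 17] have one advantage over ours: each is a counterexample for almost every $h$ in an interval, while ours is built for a single small $h$.

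*Remark 4.2.* Theorem 1.2 gives counterexamples in every Kodaira dimension. Let $C$ be a rational curve whose only singularity is one node, in a closed Kähler surface. Blow up the node with small weight $\varepsilon$. The proper transform and the exceptional sphere form a cycle with vectors
$$(\omega(C)-2\varepsilon,\ c_1(C)-2)\quad\text{and}\quad(\varepsilon,1).$$
Their determinant $\omega(C)-\varepsilon c_1(C)$ is non-zero, so LPR fails in the blow-up. This applies to elliptic surfaces with a nodal fibre, and to smooth surfaces of large degree in $\mathbb CP^3$ containing a nodal plane cubic.

*Remark 4.3.* Theorem 1.3 is related to work of Brendel, Chassé and Leclercq [3]. They prove that Hamiltonian orbits of tori in $\mathbb C^2$ are closed and locally path connected, even in the Hausdorff topology. They also relate the fluxes of Lagrangian loops to the group $\omega(\ker c_1)$, which is the mechanism behind our Klein bottle case. For tori in $\mathbb CP^2$, however, they show that these fluxes can be dense. So Theorem 1.3 needs an input such as Lemma 3.1.

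*Remark 4.4.* The statement one would most like to decide is whether LPR fails in *every* symplectic four-manifold. By scaling, this is equivalent to its failure in the open four-ball. We neither prove nor refute it. The ball embeds in the monotone manifold $\mathbb CP^2$, so Theorem 1.3 applies to it. A counterexample in the ball, or in any closed commensurable four-manifold, must therefore have an orbit with no smooth $C^1$-limit point, unlike the examples in [4, 16, 17] and in this paper.
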